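# Confinement of quantum Hall quarks, or Zeros of quantized Hall fluids at low energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greiter proposed that the zeros of a realistic fractional quantum Hall wave function are identical constituent particles, confined inside the electrons. I prove confinement uniformly in the number of electrons. In any state near filling 1/m with small pseudopotential energy ε per particle, the zeros within a fixed distance of a test electron form, with high probability, clusters of exactly m around the other electrons, with none left over. The cluster radius is O(ε^{1/(2m−2)}), and the exponent is optimal. No spectral gap is assumed. At filling 1/3, I also prove that generic perturbations of the Laughlin state allow any non-Pauli zero to be carried into any other.

---

This letter shows that the binding of wave function zeros to electrons in a fractional quantum Hall fluid follows from two facts about the state: its density, and the smallness of its short range repulsion energy per particle. The state need not be an eigenstate, and it may be orthogonal to Laughlin's. The letter also shows that zeros which have left the electron positions can be traded between electrons.

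Let me first recall the setting. Place N spin-polarized electrons in the lowest Landau level of a sphere with Q flux quanta [1]. A state is an antisymmetric polynomial Ψ of degree at most Q in each stereographic coordinate. The probability density and the area element are

$$
\rho=|\Psi|^2\prod_i\Big(1+\frac{|z_i|^2}{Q}\Big)^{-Q},\qquad dA=\frac{d^2z}{\pi(1+|z|^2/Q)^2}.
$$

I write E for averages over ρ. Distances are chord lengths D, given by

$$
x(z,w)=\frac{|1+z\bar w/Q|^2}{(1+|z|^2/Q)(1+|w|^2/Q)}=1-\frac{D(z,w)^2}{Q}.
$$

A cap of radius R has measure R², and D tends to |z−w| as Q→∞. Since the field operators have squared norm 1+1/Q, all k-point densities are at most $2^k$. I call this the Pauli bound.

For odd m≥3, Haldane's pseudopotential Hamiltonian [1] is

$$
H=\sum_{i<j}\sum_{l<m}\Pi^{ij}_l ,
$$

where $\Pi_l$ projects on relative angular momentum l. At Q=m(N−1), its only zero mode is Laughlin's state $\Delta^m$, with $\Delta=\prod_{i<j}(z_i-z_j)$ [2].

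Now freeze $X=(z_2,\dots,z_N)$. The test electron $z_1$ sees Q zeros $\zeta_a$, counted with multiplicity. In Laughlin's state, m of them sit on each other electron, a feature whose importance Halperin stressed [3]. For a realistic interaction only the Pauli zero stays there. Greiter [4] called this zero *u* and the others *d*. He proposed that an electron at filling 1/3 is a confined composite *udd*, and that the *d* particles are indistinguishable because electrons can exchange them. His arguments were heuristic.

Later work computed the zeros in small systems [5–7]. Kuśmierz and Sreejith [6] followed the splitting of the triple zero under weak perturbations, for up to nine electrons. Wan, Wang, Hu and Liu [7] used the shape of the clusters, for six electrons, to diagnose the Laughlin phase. Perturbation theory at fixed N does not decide the thermodynamic limit, where the overlap with Laughlin's state is expected to vanish. The recent proofs of a uniform gap for m=3 [8] control that overlap only when the total energy is below the gap. I know of no earlier proof of binding at nonzero energy density.

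The main result is the following.

**Theorem 1 (confinement).** *Fix an odd m≥3, a radius R and δ>0. There are C, κ>0, depending only on m, R and δ, with the following property. Let Ψ be any normalized state with*

$$
N\ge 1/\kappa,\qquad Q\le(m+\kappa)N,\qquad \langle H\rangle\le\varepsilon N,\qquad 0<\varepsilon\le\kappa ,
$$

*and put*

$$
r=C\,\varepsilon^{1/(2m-2)}. \tag{1}
$$

*Then, with probability at least 1−δ:*

*(i) each other electron within distance R of $z_1$ has exactly m zeros within distance r, and these clusters are disjoint;*

*(ii) each zero within distance R of $z_1$ lies within distance r of one of the other electrons.*

The radius R can be as large as we please, so the test electron can be far from almost all the clusters it inspects. I will also show that the exponent in (1) is optimal, and that the theorem covers a weak unscreened Coulomb interaction added to H.

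To make exchange precise, move $z_2,\dots,z_N$ along closed paths, each electron returning to its own starting point, while the zeros stay distinct. The resulting permutations of the *d* zeros form the monodromy group.

**Theorem 2 (exchange).** *Let m=3, Q=3(N−1) and N≥5. Let Ψ=ΔP be a rotationally invariant state, sufficiently close to Δ³ but not proportional to it. Then its 2N−2 d zeros are distinct for generic X, and one of the following holds:*

*(a) the monodromy group carries any d zero into any other;*

*(b) P∝(Δ+A)(Δ−A) for a symmetric polynomial A, and the group has two orbits, each containing one d zero of every electron.*

*Let V be a rotationally invariant pair interaction of which Δ³ is not an eigenstate, and continue Δ³ analytically as an eigenstate of (1−t)H+tV. Then (a) or (b) holds for all but finitely many t∈[0,1]. If N≥6 and V lies outside a proper algebraic subset of the space of pseudopotentials, it is (a) that holds.*

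The rest of the letter gives the proofs. I start with three estimates that hold for every state.

The first measures how far a zero is from being m-fold. View Ψ(·,X), including the weight factors of X, as a one-particle orbital. Let $\eta_j(X)$ be the norm of its component orthogonal to all orbitals that vanish to order m at $z_j$. For large Q,

$$
c_m\frac{\langle H\rangle}{N}\le\sum_{j\ge2}\int\eta_j^2\,dX\le 2m\frac{\langle H\rangle}{N},\qquad c_m>0. \tag{2}
$$

Indeed, let |k⟩ be the normalized orbital $z^k$. Then $\int\eta_2^2\,dX$ is the expectation of the rotational average of $(Q+1)\sum_{k<m}|k,0\rangle\langle k,0|$. The pair state |k,0⟩ contains only l≤k. By Schur's lemma the average is $\sum_{l<m}\gamma_l\Pi_l$, with

$$
\gamma_l=\frac{Q+1}{2Q-2l+1}\sum_{k=l}^{m-1}\big\|\Pi_l|k,0\rangle\big\|^2 .
$$

We have $\gamma_l\le m$, and $\gamma_l$ is bounded below because $\|\Pi_l|l,0\rangle\|^2\to2^{-l}$. This gives (2).

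The second estimate bounds the number of zeros near the test electron. For an integer M≥0, let $K_M=\sum_{k>M}x^k/k$. Then

$$
\mathrm E\sum_a K_M(z_1,\zeta_a)\le\frac{Q}{M+1}. \tag{3}
$$

To see this, put Γ=−ln(1−x), so that $\ln\rho(z,X)=\text{const}-\sum_a\Gamma(z,\zeta_a)$. Let $p_M=(M+1)x^M/Q$, which is a probability density in either argument. The radial Laplacian $\partial_x\,x(1-x)\,\partial_x$ maps Γ to 1 minus Q times a point mass, and it maps $\Gamma-K_M$ to $1-Qp_M$. Comparing mean values, we find

$$
\Gamma-p_M*\Gamma=K_M-\frac1{M+1}.
$$

This gives a form of Jensen's formula,

$$
\sum_aK_M(z_1,\zeta_a)-\frac Q{M+1}=\int p_M(z_1,z)\,\ln\frac{\rho(z,X)}{\rho(z_1,X)}\,dA(z).
$$

Use ln t≤t−1 on the right. The weight in E cancels the denominator, and (3) follows.

The third estimate is Welch's inequality [9], which bounds the number of nearby electrons from below:

$$
s_k\equiv\mathrm E\sum_{j\ge2}x(z_1,z_j)^k-\frac N{k+1}+1\ \ge\ 0. \tag{4}
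$$

Here $x^k$ is the squared overlap of two spin coherent states in k+1 dimensions. The sum of the N projectors on these states has trace N, so its square has trace at least N²/(k+1).

Now suppose that Theorem 1 fails for some m, R and δ. Choose a counterexample for each C=μ, $\kappa=\mu^{-4m}$, with μ=1,2,…. Along this sequence N,Q→∞ and ε,r→0.

Rotate $z_1$ to the origin and set $F_\mu(z)=\Psi(z,X)/\Psi(0,X)$. Cancelling the denominator as above, and using (2), we have for every R′

$$
\mathrm E\int_{D(z,z_1)\le R'}\frac{\rho(z,X)}{\rho(z_1,X)}\,dA\le R'^2,\qquad
\mathrm E\sum_{j\ge2:\,D(z_j,z_1)\le R'}\frac{\eta_j^2}{\varepsilon\,\rho(z_1,X)}\le2mR'^2. \tag{5}
$$

The first bound makes the random functions $F_\mu$ tight for locally uniform convergence. The second makes the displayed sums tight, and the Pauli bound does the same for X. By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence on which all these objects converge almost surely, with R′ ranging over the integers.

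The limit of $F_\mu$ is an entire function F with F(0)=1. The limit of X is a locally finite set Ξ. It has no double points, by the Pauli bound on the three-point density.

The derivatives of order k<m at $z_j$ involve only the component whose norm is $\eta_j$. Cauchy's estimate therefore gives

$$
F_\mu^{(k)}(z_j)=O(\sqrt\varepsilon),\qquad k<m, \tag{6}
$$

for the electrons in any bounded region, with a finite random constant. Thus F vanishes to order at least m at every point of Ξ. Remove m zeros at each such point, and call the remaining zeros *spare*.

There are only finitely many spare zeros in the whole plane. To see this, let Q/(M+1)→τ>1, so that

$$
K_M(0,z)\to\mathcal K_\tau(z)=\int_{1/\tau}^\infty e^{-t|z|^2}\,\frac{dt}t .
$$

By (3) and Fatou's lemma, the sum of $\mathcal K_\tau$ over all zeros of F has mean at most τ.

Next take k=⌊tQ⌋ in (4). The Pauli bound controls the tails and second moments of the sum, so we may pass to the limit:

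$$
\mathrm E\sum_{z\in\Xi}e^{-t|z|^2}\ge\frac1{mt}-1 .
$$

Integration over 1/τ≤t≤1 shows that the sum of $\mathcal K_\tau$ over Ξ has mean at least (τ−1)/m−ln τ. When m times this is subtracted from τ, the terms proportional to τ cancel:

$$
\mathrm E\sum_{\rm spare}\mathcal K_\tau\le1+m\ln\tau .
$$

For each z≠0, $\mathcal K_\tau(z)/\ln\tau\to1$ as τ→∞. Fatou's lemma now gives

$$
\mathrm E\,[\text{number of spare zeros}]\le m. \tag{7}
$$

The main step is to show that there are no spare zeros at all. We will see that the spare zeros of many widely separated test electrons would all come from a single polynomial of bounded degree. The following lemma says that such a polynomial cannot supply nearby zeros to many electrons at once.

**Lemma.** *Let Φ be an entire function on ℂⁿ with unit norm for the weight $e^{-2|w|^2}$. Suppose Φ=TG, where G is entire and T is a polynomial of total degree at most g. Let 𝒩(w) count the coordinates a for which T can be made to vanish by changing $w_a$ alone by at most $R_0$. Then*

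$$
\langle\mathcal N\rangle_\Phi\le2^g e^{2R_0^2}, \tag{8}
$$

*whatever the value of n.*

For the proof, assume first that all polynomial multiples of G are normalizable. The adjoint of $w_a$ is $\partial_a/2$, and normal ordering gives the Newman–Shapiro identity [10]

$$
\|TG\|^2=\sum_\beta\frac{2^{-|\beta|}}{\beta!}\,\big\|(\partial^\beta T)^\dagger G\big\|^2 .
$$

Apply it also to each $\partial_a^kT$. In the following sum, the term with multi-index β then acquires the factor $\sum_a(2^{\beta_a}-1)\le2^g$, so

$$
\sum_a\sum_{k\ge1}\frac{2^{-k}}{k!}\,\big\|(\partial_a^kT)\,G\big\|^2\le2^g\|TG\|^2. \tag{9}
$$

For general G, choose a direction in which the top-degree part of T does not vanish. Around each point there is a circle in this direction, of radius at most 1, on which |T| exceeds a fixed positive constant. The maximum principle gives $|G(w)|\le\text{const}\cdot e^{(|w|+1)^2}$. We may therefore apply (9) to T(tw) and G(tw) with t<1. Fatou's lemma as t→1 proves (9) in general.

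If the coordinate a is counted in 𝒩(w), Taylor's formula and the Cauchy–Schwarz inequality give

$$
|T|^2\le e^{2R_0^2}\sum_{k\ge1}\frac{2^{-k}}{k!}\,|\partial_a^kT|^2 .
$$

Multiply by |G|², sum over a and integrate. Then (9) yields (8). ∎

Suppose now that F has a spare zero within some distance $R_0$ of the origin with probability p>0. Fix integers $g_0$ and n with

$$
g_0\ge 5m/p,\qquad 2np/5>2^{g_0}e^{2R_0^2}. \tag{10}
$$

Return to the finite systems and select n test electrons as follows. Give each electron an independent blurred position $y_i$, drawn with density $p_Q(z_i,y_i)$. For a large fixed L, divide the sphere into O(Q/L²) cells of diameter at most L. Choose a cell with probability proportional to the number of blurred positions in it. Then draw n labels from that cell, independently and uniformly.

Each label on its own is uniform on {1,…,N} and independent of all positions. Hence each selected electron sees zeros with the same distribution as electron 1.

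The chosen cell contains fewer than $L^{3/2}$ blurred positions with probability $O(L^{-1/2})$. Blurring preserves the Pauli bound, so the mean number of blurred positions within √L of a selected one is O(L). For all large L, the n selected blurred positions are therefore more than √L apart, except with probability at most p/5.

On this event, relabel the selected electrons 1,…,n and rotate $y_1$ to the origin. Condition on the labels, on all blurred positions, and on the unselected electrons. Since the selection used only blurred positions, the conditional density of $z_1,\dots,z_n$ is exactly

$$
|\Phi_\mu|^2\prod_{a\le n}\Big(1+\frac{|z_a|^2}Q\Big)^{-2Q},\qquad
\Phi_\mu\propto\Psi\,\prod_{a\le n}\Big(1+\frac{z_a\bar y_a}Q\Big)^Q .
$$

Normalization makes the $\Phi_\mu$ locally uniformly bounded, and the selected positions are tight. At fixed L, take a further subsequence on which all these objects converge jointly. The conditional law passes to the limit against compactly supported test functions, and no mass is lost because the positions are tight. We obtain a random entire function Φ, of unit norm, such that $z_1,\dots,z_n$ have conditional density $|\Phi|^2e^{-2|z|^2}$.

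By Hurwitz's theorem, the zeros of Φ on the a-th coordinate line through the sampled point are the limiting zeros seen by electron a. They include every other electron m times. Let σ be an entire function with simple zeros exactly at the unselected electrons. Since the conditional density is positive almost everywhere,

$$
U=\Phi\Big/\Big[\Delta(z_1,\dots,z_n)^m\prod_{a\le n}\sigma(z_a)^m e^{z_a\bar y_a}\Big]
$$

is entire and symmetric. Its zeros on a coordinate line are the spare zeros. By (7), almost every such line contains finitely many.

It follows that the zeros of U are those of a polynomial. Results of this kind go back to Ronkin [11], and the case needed here has a short proof. Kiselman's minimum principle [12] states that if u(ξ,z′) is plurisubharmonic on {Re ξ>0}×ℂ^{n−1} and independent of Im ξ, then $\inf_\xi u$ is plurisubharmonic or identically −∞. Apply it, for an integer g≥0, to

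$$
u(\xi,z')=\int_0^{2\pi}\ln\big|U(e^{\xi+i\theta},z')\big|\,\frac{d\theta}{2\pi}-\big(g+\tfrac12\big)\,\mathrm{Re}\,\xi .
$$

By Jensen's formula, the infimum is −∞ exactly when the line has at most g zeros or U vanishes on it identically. These lines therefore either form a null set or include all lines. Take the least g for which they include all lines. Almost every line then has exactly g zeros.

Apply Jensen's formula in one variable at a time. The mean of ln|U| over a torus with all radii at most R′, for R′≥1, is at most ng ln R′+const. The same bound follows for the sphere of radius R′. The Rutishauser–Stoll theorem [13] states that an entire function whose spherical means of ln|U| are O(ln R′) is a polynomial times a zero-free function. Call the polynomial S. It has degree g in each variable. It is symmetric, because its zero divisor is symmetric and U vanishes to even order on $z_a=z_b$.

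We now discard two more events, each of probability at most p/5. One is $g>g_0$, by (7). The other is $\langle\sum_a|z_a-y_a|^2\rangle_\Phi>5n/p$, since each limiting displacement $z_a-y_a$ has mean square 1.

Each selected electron has a spare zero within $R_0$ with probability p, and we have discarded probability at most 3p/5. For every large L there is consequently an outcome (Φ,S,y) outside the discarded events in which the mean number of selected electrons with a zero of S within $R_0$ is at least 2np/5.

Fix such an outcome for each L. Set $w_a=z_a-y_a$ and translate Φ magnetically, which multiplies it by a zero-free factor. Unit vectors with bounded $\langle|w|^2\rangle$ form a compact set. Along a subsequence L→∞, the translated states therefore converge in norm to a unit vector $\Phi_\infty$.

The symmetry of S now lowers its degree. A symmetric polynomial of degree at most $g_0$ in each variable has *total* degree at most $g_0$ in the coefficients of $q(t)=\prod_b(t-z_b)$. As affine coordinates for these coefficients, use

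$$
u_a=-\frac{q(y_a)}{\prod_{b\ne a}(y_a-y_b)}=w_a\prod_{b\ne a}\Big(1-\frac{w_b}{y_a-y_b}\Big).
$$

The $y_a$ move apart as L→∞, so $u_a\to w_a$ locally uniformly. Normalize the coefficients of S as a polynomial in the $u_a$. Along a subsequence, S then converges to a nonzero polynomial T(w) of total degree at most $g_0$.

This T divides $\Phi_\infty$, because the maximum principle on circles avoiding the zeros of T keeps the quotients Φ/S locally bounded. Limits of zeros of S are zeros of T, and the densities converge in L¹. Hence $\langle\mathcal N\rangle_{\Phi_\infty}\ge2np/5$, which contradicts (8) and (10). Almost surely, F has zeros of order exactly m on Ξ and no others.

It remains to find the size of the clusters. By Hurwitz's theorem, the zeros of $F_\mu$ in a bounded region eventually form groups of exactly m, each group converging to a point of Ξ. Let $h_\mu$ be the monic polynomial whose roots are the group near $z_j$. The quotient $h_\mu/F_\mu$ converges to a holomorphic function near that point. By (6) and the Leibniz rule,

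$$
h_\mu(z_j+w)=w\Big[w^{m-1}+O(\sqrt\varepsilon)\,w^{m-2}+\dots+O(\sqrt\varepsilon)\Big],
$$

where the factor w is the Pauli zero. The roots tend to zero, so they satisfy $|w|^{m-1}=O(\sqrt\varepsilon)$. Since C=μ→∞ and r→0, statements (i) and (ii) hold almost surely for all large μ. But they were assumed to fail with probability greater than δ. This proves Theorem 1. ∎

The exponent in (1) cannot be improved, even for N→∞. With $\omega=e^{2\pi i/(m-1)}$, Q=m(N−1) and a small a>0, consider

$$
\Psi_a=\Delta\prod_{i<j}\prod_{k=1}^{m-1}\big(z_i-e^{\omega^ka/\sqrt Q}z_j\big).
$$

This state is antisymmetric because m−1 is even. It is a spherical variant of the split-zero states of Musaelian and Joynt [14].

In a frame with $z_j$ at the origin, the zeros attached to $z_j$ lie at 0 and at $w(\omega^ka)$. Here w(a)=O(a) is analytic for small complex a, with bounds uniform in Q and $z_j$. The elementary symmetric functions of these zeros vanish at a=0 and are invariant under a→ωa, so they are $O(a^{m-1})$. Dividing out the zeros and bounding the quotient by the maximum principle, we get

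$$
\eta_j^2\le\text{const}\cdot a^{2m-2}\int_{D(z,z_j)\le1}\rho(z,X)\,dA .
$$

The lower bound in (2) and the Pauli bound then give $\langle H\rangle/N=O(a^{2m-2})$, uniformly in N. Yet outside two polar caps, which hold as small a fraction of the electrons as we wish, each *d* zero lies at least a constant times a from its electron.

Theorem 1 also applies to the ground states of H+λW at Q=m(N−1), where $W=\sum_{i<j}1/D(z_i,z_j)$ is the Coulomb interaction and λ>0 is small. Expand

$$
\frac1D=Q^{-1/2}\sum_{k\ge0}b_kx^k,\qquad b_k=4^{-k}\binom{2k}k,\qquad b_k\le k^{-1/2}\ \ (k\ge1).
$$

By the Pauli bound, the terms k>Q contribute O(1) per particle. Hence, in every state,

$$
\frac{\langle W\rangle}N=W_0+\frac1{2\sqrt Q}\sum_{k=1}^Qb_ks_k+O(1), \tag{11}
$$

where $W_0$ does not depend on the state. The sum is nonnegative by (4).

In Laughlin's state the zeros are the electrons, counted m times, so (3) gives

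$$
\sum_{k=M+1}^Q\frac{s_k}k\le2+\ln\frac Q{M+1}.
$$

The block $2^{-j-1}Q<k\le2^{-j}Q$ therefore contributes at most $2^{-j/2}[2+(j+1)\ln2]$ to (11), and these contributions have a bounded sum. Laughlin's state thus minimizes W up to O(N). Using it as a trial state, we find that every ground state of H+λW obeys

$$
\langle H\rangle\le\text{const}\cdot\lambda N .
$$

Theorem 1 therefore applies with ε=O(λ), for a range of λ independent of N and for every odd m≥3.

I turn now to Theorem 2. The roots of an irreducible polynomial are generically distinct, and monodromy permutes them transitively, because an irreducible variety stays connected when a proper subvariety is removed. The orbits of the *d* zeros can thus be read off from the irreducible factors of P. I regard all polynomials as homogeneous forms in the spinor coordinates of each electron.

One observation about angular momentum is needed. Let $Y(y;z_4,\dots,z_N,z_1)$ be a nonzero singlet of degree 4(N−1) in y, symmetric and of degree 2(N−1) in the other N−2 variables. Then Y is not divisible by any difference $z_k-z_l$. Otherwise, by symmetry, it would be divisible by the squares of all these differences. The quotient would be a singlet made from one spin 2(N−1) and N−2 spins 2, and no such singlet exists.

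Take a sequence of reducible symmetric singlets $P_\mu\to\Delta^2$, none proportional to Δ². Their restrictions to $z_2=z_3=y$ are nonzero, since a symmetric polynomial that vanishes there is divisible by Δ². After normalization, a subsequence of the restrictions converges to a singlet Y of the kind just described.

Choose any nonconstant factor of each $P_\mu$. After rescaling and passing to a subsequence, these factors converge to a divisor of Δ²,

$$
\prod_{i<j}(z_i-z_j)^{a_{ij}},\qquad a_{ij}\in\{0,1,2\}.
$$

If $a_{23}=0$, this product has a nonzero restriction to $z_2=z_3$, and that restriction divides Y. Hence $a_{kl}=0$ for every pair disjoint from {2,3}. The same reasoning applies with any pair in place of {2,3}. For N≥5, any two pairs are joined by a chain of successively disjoint pairs. A single vanishing exponent would therefore force all of them to vanish, which is impossible for a nonconstant factor.

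So the limit of every nonconstant factor is divisible by Δ. For large μ, it follows that $P_\mu$ has exactly two irreducible factors, each tending to Δ. For generic X, each factor then has one zero near each electron.

Permutations of the electrons permute the two factors up to scalars. The alternating group is perfect for N≥5, so it fixes each factor. A factor is therefore a symmetric plus an antisymmetric polynomial of degree N−1 in each variable, and can be scaled to Δ+A. Here A≠0, since $P_\mu$ does not vanish at $z_2=z_3$. A transposition shows that the other factor is Δ−A. This proves the alternative between (a) and (b).

By Rellich's theorem, the eigenvectors of a Hermitian matrix depending analytically on a real parameter can be chosen analytically [15]. Applied in the singlet sector, it gives an eigenstate $\Psi_t$ of (1−t)H+tV, analytic on [0,1], with $\Psi_0=\Delta^3$. If $\Psi_0$ is not an eigenstate of V, the alternative applies for small t>0.

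Irreducibility of P, and factorization as in (b) with irreducible factors, are each described by finitely many polynomial equations and inequations in the coefficients of P. Each such equation holds on the path either identically or at finitely many points. So one and the same case holds for all but finitely many t.

To exclude (b) for generic V, write $\Psi_t\propto\Psi_0+t\Psi_1+\dots$ with $\Psi_1\perp\Psi_0$. Then

$$
H\Psi_1=-(V-\langle V\rangle)\Psi_0 .
$$

Let $Y_V$ be the restriction of $\Psi_1/\Delta$ to $z_2=z_3$. It is linear in V, and it vanishes only if $V\Psi_0\propto\Psi_0$.

In case (b), the restriction of $P_t$ is a perfect square. Squares form a closed algebraic cone, so $Y_V$ is a square too. However, if Y and Y′ are linearly independent, Y+sY′ is not a square for generic s: on a line where Y/Y′ is not constant, it has a simple zero. It therefore suffices to find two interactions for which the vectors $V\Psi_0$ are independent modulo $\Psi_0$.

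Take $V^{(J)}=\sum_{M=-J}^JO_M^\dagger O_M$ for J=2 and 3. Here $O_M$ is the one-body multipole operator of rank J that raises the degree by M. Up to constants, these are rotationally invariant pair interactions.

Let $B=c_0c_1$ and $B'=c_Qc_{Q-1}$, where $c_k$ annihilates the orbital |k⟩. These operators remove an l=1 pair at opposite poles, so both annihilate $\Psi_0$. Commuting them to the right and using $O_{-M}=\pm O_M^\dagger$, we find

$$
BB'V^{(J)}\Psi_0=2\sum_M[B,O_M^\dagger]\,[B',O_M]\,\Psi_0. \tag{12}
$$

Each commutator removes a pair of total degree M+1 in the local coordinate at its pole. When one pair merges at v and another at 1/v′, the coefficient of the two cubic zeros of $\Psi_0$ is, up to sign,

$$
\Theta(v,v')=(1-vv')^{12}\,\Delta(z_5,\dots,z_N)^3\prod_{k\ge5}(v-z_k)^6(1-v'z_k)^6 .
$$

The terms M<2 in (12) therefore vanish. The term M=2 is a multiple of Θ(0,0), and the term M=3 is a multiple of

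$$
\partial_v\partial_{v'}\Theta(0,0)=\Theta(0,0)\Big[36\sum_{k\ge5}z_k\sum_{l\ge5}z_l^{-1}-12\Big].
$$

The multiple is nonzero for M=J, because $O_J^\dagger\propto\sum_i\partial_i^J$ and

$$
(\partial_1^2+\partial_2^2)(z_1-z_2)^3=12(z_1-z_2),
$$

$$
(\partial_1^3+\partial_2^3)\big[(z_1-z_2)^3(z_1+z_2)\big]=36(z_1-z_2).
$$

For N≥6, the ratio of $\partial_v\partial_{v'}\Theta(0,0)$ to Θ(0,0) is not constant. The vectors (12) for J=2 and 3 are then independent, while $BB'\Psi_0=0$. This proves Theorem 2. ∎

Several parts of Greiter's picture remain unproved. The constants in Theorem 1 come from compactness, so I have not shown that the pure Coulomb interaction lies within its range. The distance R is arbitrary, but it is fixed before ε is made small. Theorem 2 concerns each finite N and does not say how often exchanges occur. It also does not cover exchange with the isolated zero of a quasihole.

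The broader conclusion is that confinement of the zeros needs neither a trial wave function nor a gap. Low repulsion energy attaches at least m zeros to each electron. At filling 1/m this uses up all but finitely many of the zeros a test electron can see, and the indistinguishability of the electrons removes the rest. At filling 1/3, the decomposition e→*udd* is thus shared by all states of sufficiently low energy density.
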